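\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DS}{\mathrm{DS}_{\lambda}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\den}{den}
\newtheorem{problem}{Problem}

\hideLIPIcs
\nolinenumbers

\title{A Short Solution to the Stochastic Target Discounted-Sum Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Random walks and Markov chains}
\keywords{Discounted sum, Markov chains, safety automata}

\begin{document}
\maketitle

\begin{abstract}
Bertrand, Ghorpade, Rajasekaran, Rubin and Vardi recently proved that the
probability that a finite Markov chain produces a given rational discounted sum
is rational and computable in pseudo-polynomial time. Their proof goes through a
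zero-one law for strongly connected chains and a decomposition into bottom
components.

We give a one-page proof that uses neither. Scale the labels so that the target
is an integer. If a path meets the target and the discounted sum of one of its
suffixes is not an integer, then the denominators of the later suffix sums tend
to infinity. This has probability zero, because the law of every suffix sum is a
mixture of the same finitely many laws. It therefore suffices to track a bounded
integer. As a complement, we show that the running time can be made polynomial
in the bit length of the target and of the discount factor.
\end{abstract}

\section{Introduction}

\subparagraph*{Discounted sums and exact targets}
For a discount factor $\lambda\in(0,1)$, the \emph{discounted sum} of a sequence
$w=d_0d_1\cdots$ over a finite set of integers is
$\DS(w):=\sum_{i\ge0}d_i\lambda^i$. Deciding whether a given rational is the
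discounted sum of some sequence is the \emph{target discounted-sum problem} (TDS)
studied by Boker, Henzinger and Otop~\cite{BHO}. No algorithm for it is known.

\subparagraph*{The stochastic target discounted-sum problem}
Bertrand, Ghorpade, Rajasekaran, Rubin and Vardi~\cite{BGRRV} posed the following
variant and solved it in pseudo-polynomial time.

\begin{problem}[Stochastic TDS]~\\
{\bf Given:} rationals $\lambda\in(0,1)$ and $t$, and a finite Markov chain whose
transitions carry rational probabilities and integer labels.\\
{\bf Compute:} the probability that the random sequence of labels $w$ satisfies
$\DS(w)=t$.
\end{problem}

We give a simpler proof of their theorem (\cref{thm:main}), with the same
hypotheses and within the same time bound. We keep their plan, which is to find a
safety automaton that accepts only words of sum $t$ and misses only a null set of
them. The difficulty is to show that the missed set is null.

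The proof in~\cite{BGRRV} does this in three stages. First, it picks an atom of
maximal mass and propagates it along paths, to show that the discounted sum of a
strongly connected chain is either constant or atomless. Second, by a pigeonhole
argument and a passage to bottom strongly connected components, it deduces that
almost every path of sum $t$ has finitely many distinct \emph{suffix sums}
$\DS(d_nd_{n+1}\cdots)$. Third, it bounds the denominators of the suffix sums of
such a path by a case analysis on prime factors.

Our proof applies probability to the denominators directly. On a word that the
automaton misses, they tend to infinity. On the other hand, the chance that the
$n$-th suffix sum has a denominator above $k$ tends to zero as $k$ grows,
\emph{uniformly in $n$}, since the chain is in one of finitely many states at
time $n$. This observation replaces the first two stages, and it reduces the
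third to a single induction. It uses only the Markov property and the continuity
of measures.

\subparagraph*{Beyond the main theorem}
\Cref{sec:finer}, which the main proof does not use, has two complements. One is
a short proof of the measure-zero theorem of~\cite{BGRRV} in its general form,
where the labels, the discount factor and the target are real. The other removes
the pseudo-polynomial dependence on $\lambda$ and $t$ from the running time.

\subparagraph*{More related work}
To our knowledge, \cite{BGRRV} contains the only earlier proof of
\cref{thm:main}. The growth of a prime power in the denominators, which is Step~1
in \cref{sec:null}, is the argument that Boker et al.~\cite{BHO} apply to their
``gaps''; it is also adapted in~\cite{BGRRV}. Automata that store the sum still to
be produced occur in~\cite{BCV,Categorizer}, and ours is that of~\cite{BGRRV} up
to scaling and the choice of the state set. Step~2 combines two textbook notions,
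tightness and Fatou's lemma. Our contribution is to notice that, applied to
denominators, they make any analysis of the structure of the chain unnecessary.
Dichotomies between degenerate and atomless laws, like the one we avoid, were
proved earlier for perpetuities by Grincevi\v{c}ius~\cite{Grincevicius} and for
digit expansions constrained by automata by Grabner~\cite{Grabner}.

\section{Preliminaries}

\subparagraph*{Words}
Let $\Sigma$ be a finite set of numbers, let $\mu:=\max_{d\in\Sigma}|d|$, and let
$\lambda\in(0,1)$. The \emph{suffix sums} of $w=d_0d_1\cdots\in\Sigma^\omega$ are
$X_n:=\DS(d_nd_{n+1}\cdots)$ for $n\ge0$. They satisfy
\begin{equation}\label{eq:rec}
  X_{n+1}=\frac{X_n-d_n}{\lambda}
  \qquad\text{and}\qquad
  |X_n|\le\frac{\mu}{1-\lambda}.
\end{equation}
We write $L_t:=\{w\in\Sigma^\omega\mid \DS(w)=t\}$. For $x\in\Q$, we write
$\den x$ for the positive denominator of $x$ in lowest terms.

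\subparagraph*{Automata}
A \emph{deterministic safety automaton} $\mathcal A$ has a finite set $Q$ of
states, an initial state, a transition function
$\delta\colon Q\times\Sigma\to Q$, and a set $F\subseteq Q$ of \emph{safe} states.
Its language $L(\mathcal A)$ consists of the infinite words whose run stays
in~$F$.

\subparagraph*{Markov chains}
A \emph{finite Markov chain} $C$ over $\Sigma$ has a finite set $S$ of states, an
initial state, rational transition probabilities $P(s,s')$, and labels
$\ell(s,s')\in\Sigma$. Its size $|C|$ is the length of its description, with
probabilities in binary. A random path $s_0s_1\cdots$ produces the word with
letters $d_n=\ell(s_n,s_{n+1})$. We write $\Pr_C$ for the law of the path from the
initial state, and $\Pr_s$ for its law from $s$. Each $X_n$ is a limit of
functions of finitely many $s_i$, hence a random variable, so all events below
are measurable. We use two standard facts~\cite[Chap.~10]{BK}.

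\begin{proposition}\label{prop:mc}
Let $C$ be a finite Markov chain over $\Sigma$.
\begin{enumerate}
\item For every $n\ge0$ and every Borel set $B\subseteq\R$, we have
$\Pr_C(X_n\in B\mid s_0,\dots,s_n)=\Pr_{s_n}(X_0\in B)$.
\item For every deterministic safety automaton $\mathcal A$, the probability
$\Pr_C(L(\mathcal A))$ is rational and computable in time polynomial in $|C|$ and
the size of the transition table of $\mathcal A$.
\end{enumerate}
\end{proposition}

The first item is the Markov property. The second is the usual product
construction: $1-\Pr_C(L(\mathcal A))$ is the probability of reaching an unsafe
state in a finite chain on $S\times Q$, and it is found by solving a rational
linear system.

\section{The stochastic target discounted-sum problem}

\begin{theorem}[Bertrand et al.~\cite{BGRRV}]\label{thm:main}
Let $C$ be a finite Markov chain over a finite alphabet $\Sigma\subset\Z$, and let
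$\mu=\max_{d\in\Sigma}|d|$. Let $\lambda=p/q\in(0,1)$ and $t=a/b$ be rationals in
lowest terms. Then $\Pr_C(L_t)$ is rational, and it can be computed in time
polynomial in $|C|\cdot|\Sigma|\cdot bq^2\mu$.
\end{theorem}

For an integer target $t$, consider the sub-language
\[
  L_t^{\Z}:=\{w\in L_t\mid X_n\in\Z\text{ for all }n\ge0\}.
\]
The proof rests on two lemmas. In both, $\Sigma\subset\Z$ is finite and
$\lambda=p/q\in(0,1)$ is in lowest terms.

\begin{lemma}[Integrality]\label{lem:null}
For every $t\in\Z$ and every finite Markov chain $C$ over $\Sigma$, we have
$\Pr_C(L_t)=\Pr_C(L_t^{\Z})$.
\end{lemma}

\begin{lemma}[Automaton]\label{lem:aut}
For every $t\in\Z$, a deterministic safety automaton for $L_t^{\Z}$ with
$2q\mu+2$ states can be constructed in time polynomial in $|\Sigma|\cdot q\mu$.
\end{lemma}

\begin{proof}[Proof of \cref{thm:main}]
The case $\mu=0$ is trivial. Otherwise, multiply every label and the target by
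$b$. This leaves the probability unchanged, turns the target into the integer
$a$, and turns $\mu$ into $b\mu$. By \cref{lem:null,lem:aut}, the probability
equals $\Pr_C(L(\mathcal A))$ for a deterministic safety automaton $\mathcal A$
with $2bq\mu+2$ states, constructed in time polynomial in $|\Sigma|\cdot bq\mu$.
Now apply \cref{prop:mc}(2).
\end{proof}

It remains to prove the two lemmas.

\subsection{Non-integer suffix sums have probability zero}\label{sec:null}

\begin{proof}[Proof of \cref{lem:null}]
Let $E$ be the event that $X_0=t$ and some $X_n$ is not an integer. We must show
that $\Pr_C(E)=0$. By~\eqref{eq:rec} we have $X_{n+1}=q(X_n-d_n)/p$, so on $E$
every $X_n$ is rational.

\smallskip\noindent
\emph{Step 1: on $E$, $\den X_n\to\infty$.}
Let $m\ge1$ be the first index with $X_m\notin\Z$. Since
$pX_m=q(X_{m-1}-d_{m-1})$ is an integer, $\den X_m$ has a prime factor $r$ that
divides $p$, and hence does not divide $q$. Suppose that $r^j$ divides
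$\den X_n$, where $j\ge1$. Subtracting an integer does not change a denominator,
so $X_n-d_n=u/v$ with $r^j\mid v$ and $r\nmid u$. Then $X_{n+1}=qu/(pv)$ with
$r^{j+1}\mid pv$ and $r\nmid qu$, so $r^{j+1}$ divides $\den X_{n+1}$. By
induction, $\den X_{m+i}\ge r^{i+1}$ for all $i\ge0$.

\smallskip\noindent
\emph{Step 2: this divergence has probability zero.}
For $k\ge1$, put
\[
  D_k:=\{x\in\Q\mid\den x>k\}
  \qquad\text{and}\qquad
  \varepsilon_k:=\max_{s\in S}\Pr_s(X_0\in D_k).
\]
The sets $D_k$ decrease to the empty set and $S$ is finite, so
$\varepsilon_k\to0$. By \cref{prop:mc}(1), we have
$\Pr_C(X_n\in D_k)\le\varepsilon_k$ for every $n$. By Step~1, for every $k$,
\[
  E\subseteq\bigcup_{m\ge0}\ \bigcap_{n\ge m}\{X_n\in D_k\}.
\]
This union is increasing, and each of its terms has probability at most
$\varepsilon_k$. Hence $\Pr_C(E)\le\varepsilon_k$ for every $k$, and so
$\Pr_C(E)=0$.
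\end{proof}

\subsection{A safety automaton for integer suffix sums}\label{sec:aut}

\begin{proof}[Proof of \cref{lem:aut}]
Let $N:=q\mu$. Since $1-\lambda\ge1/q$, \eqref{eq:rec} gives $|X_n|\le N$. The
safe states are $F:=\{-N,\dots,N\}$, and the only other state is a sink $\bot$.
The initial state is $t$, and $\delta(x,d):=(x-d)/\lambda$ for $x\in F$. In both
definitions, a value outside $F$ is replaced by $\bot$. Each entry of the
transition table takes a constant number of operations on integers of
$O(\log N)$ bits.

If $w\in L_t^{\Z}$, then by~\eqref{eq:rec} the run on $w$ is $X_0X_1\cdots$, which
stays in $F$. Conversely, suppose that the run $x_0x_1\cdots$ on $w$ stays in $F$.
The sequences $(x_n)$ and $(X_n)$ obey the same recurrence, so
$|x_n-X_n|=\lambda^i|x_{n+i}-X_{n+i}|\le2N\lambda^i$ for every $i$. Thus
$X_n=x_n\in\Z$ for all $n$, and $X_0=t$.
\end{proof}

This completes the proof of \cref{thm:main}.

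\subsection{Finer analysis of suffix sums and running time}\label{sec:finer}

For $t\in\Z$, a word of $L_t$ lies in $L_t^{\Z}$ exactly when it has finitely many
distinct suffix sums: bounded integers are finite in number, and Step~1 gives the
converse. Up to scaling, $L_t^{\Z}$ is therefore the language called
$L^{<\infty}_{[\Sigma,\lambda,t]}$ in~\cite{BGRRV}. \Cref{lem:null,lem:aut} thus
also supply the two facts on which that paper bases its algorithms for Markov
decision processes and stochastic games.

The measure-zero theorem of~\cite{BGRRV} allows real data, where denominators are
not available. It follows from L\'evy's zero-one law~\cite[Sec.~14.2]{Williams}:
for every event $E$, the conditional probability $\Pr_C(E\mid s_0,\dots,s_n)$
converges almost surely to the indicator of $E$.

\begin{proposition}\label{prop:real}
Let $C$ be a finite Markov chain over a finite alphabet $\Sigma\subset\R$, and let
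$\lambda\in(0,1)$ and $t\in\R$. There are reals $(v_s)_{s\in S}$ such that almost
every path with $X_0=t$ satisfies $X_n=v_{s_n}$ for all large $n$. In particular,
almost every such path has finitely many distinct suffix sums.
\end{proposition}

\begin{proof}
For each state $s$, at most one real $x$ satisfies $\Pr_s(X_0=x)>1/2$. Call it
$v_s$, and put $v_s:=0$ if there is none. The number
$t_n:=\lambda^{-n}(t-\sum_{i<n}d_i\lambda^i)$ is determined by $s_0,\dots,s_n$,
and $X_0=t$ if and only if $X_n=t_n$. By \cref{prop:mc}(1),
\[
  \Pr_C(X_0=t\mid s_0,\dots,s_n)=\Pr_{s_n}(X_0=t_n).
\]
On almost every path with $X_0=t$, this tends to $1$ by L\'evy's law. Once it
exceeds $1/2$, we have $X_n=t_n=v_{s_n}$.
\end{proof}

We now improve the running time by building only the reachable part of the
automaton.

\begin{theorem}\label{thm:poly}
In the setting of \cref{thm:main}, $\Pr_C(L_t)$ can be computed in time polynomial
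in $|C|$, $|\Sigma|$, $\mu$, and the bit lengths of $\lambda$ and $t$.
\end{theorem}

\begin{proof}
Scale by $b$ as before, and let $\mathcal A$ be the automaton of \cref{sec:aut}
for the alphabet $b\Sigma$ and the target $a$. Put $h:=\lceil\log_2b\rceil$ and
$K:=1+(2\mu+1)(h+|S|)$. We claim that if the probability is positive, then at most
$K$ safe states of $\mathcal A$ are reachable. The theorem follows: explore
$\mathcal A$ from its initial state, with states written in binary, and output $0$
if more than $K$ safe states appear. Otherwise, apply \cref{prop:mc}(2) to the
reachable part.

Suppose that the probability is positive. By \cref{lem:null,prop:real}, some path
of the scaled chain has a safe run $x_0x_1\cdots$ with $x_n=v_{s_n}$ for all large
$n$. Some state of $C$ repeats within any $|S|+1$ consecutive positions, so
$x_n=x_{n+j}$ for some $n$ and some $1\le j\le|S|$.

A transition between safe states $x$ and $x'$ on the letter $bd$ satisfies
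$px'=q(x-bd)$. Since $p$ and $q$ are coprime,
\begin{equation}\label{eq:z}
  x'=qz\quad\text{for an integer $z$ with}\quad
  |z|\le b\mu\quad\text{and}\quad pz\equiv x\pmod b.
\end{equation}
The first transition of the run has $x=a$, which is coprime to $b$, so $p$ is
invertible modulo $b$. Choose an integer $\rho$ with $p\rho\equiv q\pmod b$. Then
$x'\equiv\rho x\pmod b$, so every safe state reached after $i$ letters is
congruent to $a\rho^i$. In particular, $x_n=x_{n+j}$ implies that $b$ divides
$\rho^n(\rho^j-1)$.

Let $r^e$ be a prime power dividing $b$, so that $e\le h$. It divides $\rho^h$ if
$r\mid\rho$, and it divides $\rho^j-1$ otherwise. Hence
$\rho^{h+j}\equiv\rho^h\pmod b$, and the reachable safe states lie in at most
$h+j$ residue classes modulo $b$. By~\eqref{eq:z}, the class of $x$ determines the
class of $z$, which leaves at most $2\mu+1$ values for $x'$. Counting the initial
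state as well gives the bound $K$.
\end{proof}

\subparagraph*{Remark}
Unless $\mathrm{P}=\mathrm{NP}$, one cannot replace $\mu$ by $\log\mu$ in
\cref{thm:poly} (see~\cite{Categorizer} for a similar reduction). Given integers
$c_0,\dots,c_{n-1}$, take $\lambda=1/2$ and a chain with $O(n)$ states that emits
$0$ or $2^ic_i$ with equal probability at step $i<n$, and emits $0$ afterwards.
Then $\Pr_C(L_t)>0$ exactly when $t$ is a subset sum of the $c_i$.

\section{Conclusion}
The stochastic TDS problem reduces to a finite linear system because, with
probability one, the denominators of the suffix sums do not tend to infinity. The
argument discards the words on which they do, so it leaves the original TDS
problem open: there one must decide whether such a word exists at all.

\end{document}
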